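\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]

\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Decorrelation and completely positive sofic entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Austin and Burton proved that a countable sofic group with an element of infinite order has uncountably many nonisomorphic actions which have completely positive model-measure sofic entropy and are not factors of Bernoulli shifts. We give a short proof. The models are single samples of a $\Z$-process with trivial tail. One martingale estimate shows both that they converge and that every nontrivial factor has positive entropy.
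\end{abstract}

\section{Introduction}

Let $G$ be a countable sofic group. Sofic entropy, introduced by Bowen \cite{Bow10} and extended by Kerr and Li \cite{KeLi11}, is an invariant of probability-preserving $G$-actions which depends on a sofic approximation $\Sigma$. Austin's model-measure sofic entropy \cite{Aus16} is a lower bound for it. An action has completely positive entropy, in either sense, if the entropy of each of its nontrivial factors is positive. We present actions as $G$-processes, that is, as probability measures on a space $A^G$ which are invariant under the shift $(g\cdot a)(g')=a(g'g)$.

Kerr \cite{Ke14} showed that Bernoulli shifts have completely positive sofic entropy, so it is natural to ask for examples which do not come from Bernoulli shifts. For $G=\Z$ the first is due to Ornstein \cite{Orn73}. Dooley, Golodets, Rudolph and Sinel'shchikov \cite{DGRS08} gave uncountably many for each amenable group containing $\Z$, and Burton \cite{Bur15} did so for sofic groups with $\Z$ in the center. Our purpose is to give a simpler proof of the following result, the main theorem of \cite{AB}.

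\begin{theorem}[Austin--Burton]\label{main}
Suppose the countable sofic group $G$ has an element of infinite order. Then there are uncountably many pairwise nonisomorphic finite-state $G$-processes with the following two properties. Each has completely positive model-measure sofic entropy, and so completely positive sofic entropy, relative to every sofic approximation to $G$. None is a factor of a Bernoulli shift.
\end{theorem}

The proof is organized around one property of a sequence of model measures, which we call decorrelation and define in Section \ref{secdef}. It says that a local function of mean zero, read along a random model, is nearly orthogonal to all members of any prescribed list of bounded vectors, provided the length of the list has a small exponential rate.

\begin{theorem}\label{cpe}
Let $(A^G,\mu)$ be a process with $A$ finite. If some sequence of measures is decorrelating for $\mu$ over $\Sigma$, then $\mu$ has completely positive model-measure sofic entropy relative to $\Sigma$.
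\end{theorem}

As in \cite{DGRS08,Bur15,AB}, the examples are coinduced. Let $h\in G$ have infinite order, let $H=\langle h\rangle$, and let $(A^\Z,\nu)$ be a $\Z$-process. Then $\mathrm{CInd}_H^G(\nu)$ is the measure on $A^G$ under which the sequences $(a(h^it))_{i\in\Z}$ are independent with law $\nu$, where $t$ runs through representatives of the cosets $Ht$. By stationarity of $\nu$ the choice of representatives is immaterial, so this is a $G$-process. We say that $\nu$ has \textbf{trivial tail} if every event which is measurable with respect to $(x(i))_{i<-r}$ for all $r$ has probability $0$ or $1$.

\begin{theorem}\label{coind}
Let $(A^\Z,\nu)$ be a process with $A$ finite and with trivial tail. Over every sofic approximation to $G$ there is a decorrelating sequence for $\mathrm{CInd}_H^G(\nu)$.
\end{theorem}

From \cite{AB} we keep the idea of writing $\nu$ along the cycles of the permutation which represents $h$, and the use of the subgroup $H$ to exclude Bernoulli factors. The slowly varying local approximation of a factor map in Section \ref{seccpe} comes from \cite{Aus16}. The entropy bound in \cite{AB} goes through uniform model-mixing, and requires metrics on the sofic approximations, separated sets, a cutting of the cycles into paths, several estimates on Shannon entropy and Rokhlin distance, and a separate proof of convergence. Here all of this is replaced by the Azuma--Hoeffding inequality and a union bound.

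We also need less from the ergodic theory of $\Z$. The examples of \cite{AB} are coinduced from a special family constructed in \cite{DGRS08}, and are distinguished by a theorem on permuted powers of its members. Ours are distinguished by their entropy, and need only one non-Bernoulli process with trivial tail. The existence of such a process is already implied by the case $G=\Z$ of Theorem \ref{main}. Theorems \ref{cpe} and \ref{coind} apply to the examples of \cite{AB} as well, since for finite-state $\Z$-processes completely positive entropy is equivalent to tail triviality \cite{RS61}.

The probabilistic tools are familiar. Martingale approximation goes back to Gordin \cite{Gor69}. Conditioning on the past of the last factor in a product is a standard device for nonconventional sums \cite{KV14}, where it has also been combined with exponential inequalities \cite{Haf18}. A deviation bound followed by a union bound over a short list of sequences is how one deduces Sarnak's conjecture from Chowla's \cite{Tao12}. Concentration and packing are used by Liu \cite{Liu26} to prove completely positive sofic entropy for Poisson actions.

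\section{Preliminaries}

\subsection{Notation}

Throughout, $A$ is a finite set and $Z$ is a finite set or $[0,1]$. A real function on $Z^G$ is \textbf{local} if it is continuous and depends on finitely many coordinates. For measurable $\psi:A^G\to[0,1]$ put $\psi^G(a)(g)=\psi(g\cdot a)$. Every standard Borel space embeds in $[0,1]$, so every nontrivial factor of $(A^G,\mu)$ is isomorphic to $([0,1]^G,\psi^G_*\mu)$ for some $\psi$ which is not almost surely constant.

Let $\Sigma=(\sigma_n:G\to\mathrm{Sym}(V_n))$ be a sofic approximation, and write $N=|V_n|$, so that $N\to\infty$. A statement holds for \textbf{most} $v\in V_n$ if it fails for $o(N)$ of them. Soficity means that for fixed $g,g'\in G$ we have $\sigma_n^{gg'}v=\sigma_n^g\sigma_n^{g'}v$ for most $v$, and that if $g\neq g'$ then $\sigma_n^gv\neq\sigma_n^{g'}v$ for most $v$. For $v\in V_n$ and a local function $f$, define $\Pi_v:Z^{V_n}\to Z^G$ and $f^{\sigma_n}:Z^{V_n}\to\mathbb{R}^{V_n}$ by
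\[ \Pi_v(\overline z)(g)=\overline z(\sigma_n^gv),\qquad f^{\sigma_n}(\overline z)(v)=f(\Pi_v\overline z). \]
On $\mathbb{R}^{V_n}$ we use $\langle c,c'\rangle=\frac1N\sum_vc(v)c'(v)$ and the distance $\frac1N\sum_v|c(v)-c'(v)|$.

\subsection{Model-measure sofic entropy}

Probability measures $\lambda_n$ on $Z^{V_n}$ \textbf{converge locally and empirically} to a process $(Z^G,\lambda)$, written $\lambda_n\to\lambda$, if for every local $f$
\begin{equation}\label{conv}
\frac1N\sum_v\left|\int f\circ\Pi_v\,d\lambda_n-\int f\,d\lambda\right|\to0
\quad\text{and}\quad
\int\left|\langle\mathbf 1,f^{\sigma_n}\rangle-\int f\,d\lambda\right|d\lambda_n\to0.
\end{equation}
This is the quenched convergence of \cite{Aus16}, expressed with test functions. It is enough to test a countable uniformly dense family of local functions.

For $Z=[0,1]$, let $\mathrm{cov}_{\epsilon,\delta}(\lambda_n)$ be the least cardinality of a set $C\subseteq[0,1]^{V_n}$ whose $\delta$-neighborhood has $\lambda_n$-measure greater than $1-\epsilon$. The model-measure sofic entropy $\mathrm h^{\mathrm q}_\Sigma(\lambda)$ is the supremum of
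\[ \limsup_{n\to\infty}\frac1N\log\mathrm{cov}_{\epsilon,\delta}(\lambda_n) \]
over $\epsilon,\delta>0$, over subsequences of $\Sigma$, and over sequences $\lambda_n\to\lambda$ along those subsequences. We write $\mathrm h_\Sigma$ for sofic entropy.

\subsection{Quoted results}

Apart from martingale convergence, we use the following.

\begin{enumerate}
\item[(A)] (\cite{Aus16}) The quantity $\mathrm h_\Sigma^{\mathrm q}$ is an isomorphism invariant, and $\mathrm h^{\mathrm q}_\Sigma\leq\mathrm h_\Sigma$.

\item[(B)] (\cite{Bow10}, in particular Section 8) Sofic entropy is an isomorphism invariant. For a process $(A^G,\mu)$ and a probability measure $\kappa$ on a finite set, with Shannon entropy $\mathrm H(\kappa)$, we have $\mathrm h_\Sigma(\mu)\leq\log|A|$ and $\mathrm h_\Sigma(\mu\times\kappa^G)=\mathrm h_\Sigma(\mu)+\mathrm H(\kappa)$.

\item[(C)] (\cite{Orn73,Orn74}) There is a finite-state $\Z$-process with trivial tail which is not isomorphic to a Bernoulli shift. Every factor of a Bernoulli shift over $\Z$, of finite or infinite entropy, is isomorphic to a Bernoulli shift.

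\item[(D)] (\cite{Azu67,Hoe63}) If a martingale starts at $0$ and takes $N$ steps, each bounded by $b$ in absolute value, then its final value $S$ satisfies $\mathbb P(|S|\geq\epsilon N)\leq2\exp(-\epsilon^2N/(2b^2))$.
\end{enumerate}

\section{Decorrelating model measures}\label{secdef}

\begin{definition}\label{def}
Let $(A^G,\mu)$ be a process. A sequence of probability measures $\mu_n$ on $A^{V_n}$ is \textbf{decorrelating} for $\mu$ over $\Sigma$ if for every local $f$ with $\int f\,d\mu=0$ and every $\epsilon>0$ there is $\eta>0$ with the following property. For all large $n$ and all $C\subseteq[-1,1]^{V_n}$ with $1\leq|C|\leq e^{\eta N}$,
\begin{equation}\label{dec}
\int\max_{c\in C}|\langle c,f^{\sigma_n}\rangle|\,d\mu_n<\epsilon.
\end{equation}
\end{definition}

A decorrelating sequence automatically satisfies $\mu_n\to\mu$. Indeed, we may assume $\int f\,d\mu=0$ in (\ref{conv}). The first limit there follows by taking $C=\{c\}$, where $c(v)$ is the sign of $\int f\circ\Pi_v\,d\mu_n$, and the second by taking $C=\{\mathbf 1\}$.

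\section{Proof of Theorem \ref{cpe}}\label{seccpe}

A nontrivial factor is correlated with some local function $f$ of mean zero. We will see that its models are then correlated with $f^{\sigma_n}$, so that no short list can approximate them.

\begin{proof}[Proof of Theorem \ref{cpe}]
Let $(\mu_n)$ be decorrelating, let $\psi:A^G\to[0,1]$ not be almost surely constant, and put $\lambda=\psi^G_*\mu$. Let $\psi_k:A^G\to[0,1]$ be the conditional expectation of $\psi$ given the first $k$ coordinates in some enumeration of $G$. These functions are local and converge to $\psi$ almost surely, so $(\psi_k^G)_*\mu$ tends to $\lambda$ in the weak$^*$ topology. Fix $j$ such that $\psi_j$ has positive variance, call this variance $4\epsilon$, and let $f=\psi_j-\int\psi\,d\mu$. Then
\[ |f|\leq1,\qquad\int f\,d\mu=0,\qquad\int\psi_kf\,d\mu=4\epsilon\quad\text{for all }k\geq j. \]

Fix $k\geq j$. If $p$ is local on $[0,1]^G$, then $p\circ\psi_k^G$ is local, and by soficity the functions $p\circ\Pi_v\circ\psi_k^{\sigma_n}$ and $p\circ\psi_k^G\circ\Pi_v$ on $A^{V_n}$ are identical for most $v$. So the convergence $\mu_n\to\mu$, applied to the functions $p\circ\psi_k^G$ and $\psi_kf$, gives
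\[ (\psi_k^{\sigma_n})_*\mu_n\to(\psi_k^G)_*\mu\qquad\text{and}\qquad\int\langle\psi_k^{\sigma_n},f^{\sigma_n}\rangle\,d\mu_n\to4\epsilon. \]
Only countably many test functions are needed in (\ref{conv}). Hence, if $k_n\to\infty$ slowly enough, the maps $\phi_n=\psi_{k_n}^{\sigma_n}$ satisfy
\[ \lambda_n:=(\phi_n)_*\mu_n\to\lambda\qquad\text{and}\qquad\int\langle\phi_n,f^{\sigma_n}\rangle\,d\mu_n\to4\epsilon. \]

Now let $C\subseteq[0,1]^{V_n}$ attain $\mathrm{cov}_{\epsilon,\epsilon}(\lambda_n)$. All distances in $[0,1]^{V_n}$ are at most $1$, so $\int\mathrm{dist}(\phi_n,C)\,d\mu_n\leq2\epsilon$. Since $|f|\leq1$, for large $n$ we get
\[ \int\max_{c\in C}|\langle c,f^{\sigma_n}\rangle|\,d\mu_n\ \geq\ \int\bigl(\langle\phi_n,f^{\sigma_n}\rangle-\mathrm{dist}(\phi_n,C)\bigr)\,d\mu_n\ \geq\ 2\epsilon-o(1)\ >\ \epsilon. \]
Let $\eta$ be given by Definition \ref{def} for $f$ and $\epsilon$. Comparison with (\ref{dec}) shows that $|C|>e^{\eta N}$ for all large $n$. Therefore $\mathrm h^{\mathrm q}_\Sigma(\lambda)\geq\eta>0$.
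\end{proof}

No subsequence was taken, so the bound also holds with $\liminf$ in place of $\limsup$.

\section{Proof of Theorem \ref{coind}}

Let $\mu=\mathrm{CInd}_H^G(\nu)$. Identify $V_n$ with $\{1,\dots,N\}$ by listing the cycles of $\sigma_n^h$ one after another, each in its cyclic order. Let $\mu_n$ be the marginal of $\nu$ on $A^{\{1,\dots,N\}}$.

\begin{lemma}\label{order}
Fix $t,t'\in G$ with $Ht\neq Ht'$, and an integer $L$. Then $|\sigma_n^tv-\sigma_n^{t'}v|\geq L$ for most $v$. Also, for every fixed $g\in G$ and $i\geq0$, we have $\sigma_n^{h^ig}v=\sigma_n^gv+i$ for most $v$.
\end{lemma}

\begin{proof}
For each fixed $i\geq1$, most $v$ satisfy $(\sigma_n^h)^iv=\sigma_n^{h^i}v\neq v$. So $\sigma_n^h$ has $o(N)$ cycles, and $\sigma_n^hv=v+1$ for most $v$. Since $\sigma_n^g$ is a permutation, $\sigma_n^{hg}v=\sigma_n^h\sigma_n^gv=\sigma_n^gv+1$ for most $v$, and the second assertion follows by induction on $i$. For $0\leq i<L$ we have $h^it\neq t'$, so $\sigma_n^tv+i=\sigma_n^{h^it}v\neq\sigma_n^{t'}v$ for most $v$. Exchanging $t$ and $t'$ completes the first assertion.
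\end{proof}

\begin{proof}[Proof of Theorem \ref{coind}]
We verify Definition \ref{def} for $(\mu_n)$. A local function depends on finitely many blocks $(a(h^it_j))_{0\leq i<\ell}$, with the $t_j$ in distinct right cosets of $H$. These blocks are independent under $\mu$, and a function of one block is a constant plus a function of mean zero. So every local function of mean zero is a linear combination of products
\[ f(a)=\prod_{j=1}^mf_j\bigl(a(t_j),a(ht_j),\dots,a(h^{\ell-1}t_j)\bigr), \]
where $m\geq1$, the cosets $Ht_j$ are distinct, and each $f_j:A^\ell\to[-1,1]$ has mean zero under $\nu$. The condition on $f$ in Definition \ref{def} is preserved by linear combinations, so it suffices to treat one such product.

Let $\epsilon>0$. By tail triviality and reverse martingale convergence, there is $r\geq0$ such that for every $j$
\begin{equation}\label{tail}
\int\Bigl|\E_\nu\bigl[f_j(x(0),\dots,x(\ell-1))\bigm|(x(i))_{i<-r}\bigr]\Bigr|\,d\nu<\epsilon.
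\end{equation}
Call $v\in V_n$ \textbf{good} if the integers $u_j=\sigma_n^{t_j}v$ are pairwise at distance at least $r+\ell$, and $\sigma_n^{h^it_j}v=u_j+i$ for all $j$ and all $0\leq i<\ell$. By Lemma \ref{order}, most $v$ are good. For good $v$ we have
\[ f(\Pi_v\overline a)=\prod_{j=1}^mf_j\bigl(\overline a(u_j),\dots,\overline a(u_j+\ell-1)\bigr). \]
Put $u(v)=\max_ju_j$. The maps $\sigma_n^{t_j}$ are permutations, so the function $u$ takes each value at most $m$ times.

From now on expectations are with respect to $\mu_n$. For $k\in\Z$ let $\F_k$ be generated by the coordinates in $V_n$ which are less than $k$. For good $v$ write
\[ f\circ\Pi_v=R_v+D_v,\qquad\text{where }R_v=\E[f\circ\Pi_v\mid\F_{u(v)-r}]. \]
Every factor of $f\circ\Pi_v$, except the one whose block starts at $u(v)$, is $\F_{u(v)-r}$-measurable and bounded by $1$. We apply (\ref{tail}) to the remaining factor, using stationarity and the fact that conditioning on fewer coordinates cannot increase the $L^1$ norm. This gives
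\begin{equation}\label{rem}
\E|R_v|<\epsilon.
\end{equation}

For $c\in[-1,1]^{V_n}$ let $S_c=\sum_{v\text{ good}}c(v)D_v$, and consider the martingale $\E[S_c\mid\F_k]$, $1\leq k\leq N+1$, which runs from $0$ to $S_c$. We have $|D_v|\leq2$, and
\[ \E[D_v\mid\F_k]=0\ \text{ if }k\leq u(v)-r,\qquad\E[D_v\mid\F_k]=D_v\ \text{ if }k\geq u(v)+\ell. \]
Thus $v$ contributes to the step from $k$ to $k+1$ only if $k-\ell<u(v)\leq k+r$. There are at most $m(r+\ell)$ such $v$, so every step is bounded by $b=4m(r+\ell)$. With $\eta=\epsilon^2/(4b^2)$, inequality (D) gives
\[ \mu_n(|S_c|\geq\epsilon N)\leq2e^{-2\eta N}. \]

Let $C\subseteq[-1,1]^{V_n}$ with $1\leq|C|\leq e^{\eta N}$. By the union bound, $\max_{c\in C}|S_c|<\epsilon N$ outside an event of probability at most $2e^{-\eta N}$. We always have $|S_c|\leq2N$. Together with (\ref{rem}), and counting $o(1)$ for the vertices which are not good, this yields
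\begin{align*}
\E\max_{c\in C}|\langle c,f^{\sigma_n}\rangle|
&\leq\frac1N\,\E\max_{c\in C}|S_c|+\frac1N\sum_{v\text{ good}}\E|R_v|+o(1)\\
&\leq\epsilon+4e^{-\eta N}+\epsilon+o(1).
\end{align*}
The last expression does not depend on $C$ and is less than $3\epsilon$ for large $n$. Since $\epsilon$ was arbitrary, $(\mu_n)$ is decorrelating.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(A^\Z,\nu)$ be the non-Bernoulli process from (C), and let $\mu=\mathrm{CInd}_H^G(\nu)$. For $0<p\leq1/2$ let $\kappa_p$ be the measure $(p,1-p)$ on $\{0,1\}$, and set
\[ \mu^{(p)}=\mathrm{CInd}_H^G(\nu\times\kappa_p^\Z)=\mu\times\kappa_p^G. \]
The process $\nu\times\kappa_p^\Z$ has trivial tail. Indeed, the conditional expectation of a bounded function $f_1(x)f_2(y)$ given the coordinates before $-r$ factorizes, and so tends to a constant as $r\to\infty$, and such functions span a dense subspace of $L^2$. By Theorems \ref{cpe} and \ref{coind}, $\mu$ and all the $\mu^{(p)}$ have completely positive model-measure sofic entropy relative to every $\Sigma$. By (A) they have completely positive sofic entropy too.

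Fix one $\Sigma$. We have $0<\mathrm h_\Sigma(\mu)\leq\log|A|$, so by (B) the quantity
\[ \mathrm h_\Sigma(\mu^{(p)})=\mathrm h_\Sigma(\mu)+\mathrm H(\kappa_p) \]
is strictly increasing in $p$. Hence the $\mu^{(p)}$ are pairwise nonisomorphic.

Finally, suppose that some $\mu^{(p)}$ is a factor of a Bernoulli shift over $G$. Then so is $\mu$. Restricted to $H$, a Bernoulli shift over $G$ is a Bernoulli shift over $\Z$, and the map $a\mapsto(a(h^i))_{i\in\Z}$ is a factor map from the $H$-action on $(A^G,\mu)$ onto $(A^\Z,\nu)$. So $\nu$ is a factor of a Bernoulli shift over $\Z$, contrary to (C).
\end{proof}

\end{document}
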